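\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathbb X}
\renewcommand{\O}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
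\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Gross's conjecture in the dihedral case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross conjectured that the Fourier coefficients of certain quaternionic modular forms on $\mathsf G_2$ are square roots of central $L$-values of cubic twists. Baki\'c, Horawa, Li-Huerta, and Sweeting proved a version of this for lifts of dihedral Hilbert modular forms, by evaluating local integrals on explicit test vectors. We give a simpler proof of their theorem, in the same generality. The archimedean and ramified integrals are never evaluated: it is enough to know that they are nonzero and equivariant under a Levi subgroup $\GL_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Waldspurger \cite{Wal81} expressed the squares of the Fourier coefficients of a half-integral weight eigenform through central $L$-values of quadratic twists. Gross proposed an analogue in which $\mathsf G_2$ replaces the metaplectic group and cubic twists replace quadratic ones.

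Baki\'c--Horawa--Li-Huerta--Sweeting \cite{BHLS2} established this analogue for dihedral forms. The purpose of this paper is to simplify their proof.

\subsection{Quaternionic modular forms on $\mathsf G_2$}
Let $G$ be the split group of type $\mathsf G_2$ over $\Q$. Following Gan--Gross--Savin \cite{GGS02}, a \emph{quaternionic modular form of weight $k$} is an automorphic form on $G$ that generates the representation $\pi_k$ of $G(\RR)$ constructed by Gross--Wallach \cite{GW96}.

The Heisenberg parabolic $MN$ of $G$ has $M\cong\GL_2$, and the characters of $N$ are parametrized by the space $\X$ of binary cubic forms. Pollack \cite{Pol20} found the generalized Whittaker functions of $\pi_k$ for these characters. Dividing by them attaches numbers $a_\cE(\cF)$, for $\cE\in\X(\Q)$, to a quaternionic modular form $\cF$. Each $\cE\in\X(\Z)$ determines a cubic ring.

\subsection{Gross's conjecture}
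Let $\mathsf f$ be a cuspidal eigenform of weight $2k$. For an \'etale cubic algebra $E$ of discriminant $\Delta_E$, define $V_E$ by $\Ind_E^\Q1=1\oplus V_E$. When $\mathsf f$ has level one, Gross \cite{Li15} predicts a lift of $\mathsf f$ to $G$ whose coefficient at the maximal order of a totally real $E$ has square $L(\frac12,\mathsf f\otimes V_E)\Delta_E^{k-1/2}$.

Suppose instead that $\mathsf f$ comes from a conjugate-symplectic Hecke character $\chi$ of an imaginary quadratic field $K$. Choose signs $\epsilon=(\epsilon_p)_p$ with product $-\varepsilon(\frac12,\chi^3)$, such that $\epsilon_p=1$ if $p$ splits in $K$ or $\chi_p^2=1$. An exceptional theta lift from $\mathrm{PU}_3$ attaches a space $\pi^\epsilon$ of automorphic forms on $G$ to these data \cite{BHLS1}. Every \'etale cubic $\Q_p$-algebra $E_p$ also has a sign $\epsilon_p(E_p)$, defined in \eqref{eq:sign}.

\begin{theorem}[{\cite[Theorem 1.2]{BHLS2}}]\label{thm:intro}
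Suppose that $L(\frac12,\mathsf f)\neq0$. There is a quaternionic modular form $\cF\in\pi^\epsilon$ of weight $k$, spherical away from the level of $\mathsf f$, whose Fourier coefficients are supported on $\X(\Z)$ and satisfy
\[
|a_\cE(\cF)|^2=L(\tfrac12,\mathsf f\otimes V_E)\,\Delta_E^{k-1/2}
\]
whenever $\cE$ defines the maximal order of a totally real \'etale cubic algebra $E$ with $\epsilon_p(E_p)=\epsilon_p$ at all primes dividing the level.
\end{theorem}

\begin{remark}
We prove the general form \cite[Theorem 3.14]{BHLS2} of this result, over a totally real field and with no condition above $2$. It is Theorem \ref{thm:main} below. Theorem \ref{thm:intro} is the case where $F=\Q$ and $S$ consists of $\infty$ and the primes dividing the level.
\end{remark}

\subsection{Related work}
Pollack \cite{Pol22} obtained the first evidence for Gross's conjecture, for Ramanujan's form and algebras $E=\Q\times E'$. Kim--Yamauchi \cite{KY24} studied such algebras for forms of squarefree level, assuming Arthur's conjecture. To our knowledge, \cite{BHLS2} contains the only earlier proof of Theorem \ref{thm:intro}.

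Our global framework is that of \cite{BHLS1,BHLS2}. One unfolds a Fourier coefficient of the theta lift to a torus period on $\mathrm{PU}_3$, and a seesaw reduces that period to Yang's formula \cite{Yan97} for $\mathrm U_1$. This seesaw is studied in general by Borade--Franzel--Girsch--Yao--Yu--Zelingher \cite{BFG}. Lemma \ref{lem:fiber} corresponds to \cite[Lemma 3.10]{BHLS2}, and the lattice argument in \S\ref{ss:unrint} is a variant of one credited to Pollack in \cite[\S4.2]{BHLS2}. We include proofs of both, and use no result of \cite{BHLS2}.

Two further ideas are adapted from \cite{GGS02}. One is to combine multiplicity one with the transitivity of $M(\RR)$ on cubic forms of positive discriminant. The other is to let $\SL_2$ act on a two-dimensional unipotent group containing the center of $N$.

\subsection{Idea of proof}
Unfolding writes the squared Fourier coefficient as an $L$-value times a product of local terms $|\cI_v(\cE,\Phi_v)|^2$. Here $\Phi_v$ is a function on the minimal orbit $\O_{\min}$ of a Levi subgroup of $\mathsf E_6$, and $\cI_v(\cE,-)$ is a measure on the fiber of a projection $\O_{\min}\to\X$. Most of \cite{BHLS2} is spent on normalizing and computing these terms.

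We normalize local torus periods by integrating matrix coefficients, instead of by Yang's explicit vectors. This normalization depends only on the torus and the cubic algebra. Since $M$ commutes with $\mathrm{PU}_3$, the measures are then visibly permuted by $M$, up to phase. They are also visibly nonzero. These two facts replace the computations.

At a real place, multiplicity one makes the integral a multiple $c(\cE)$ of Pollack's function. The Whittaker functions on $\mathsf E_6$ and $\mathsf G_2$ scale under $M$ by $|\det|^2$ and $|\det|^{k+1}$, which forces $|c(\cE)|$ to be a constant times the $\frac{k-1}2$-th power of the discriminant. The constant is nonzero because a nonzero measure has nonzero Fourier transform. This removes the raising operators, commutator identities, derivatives of Whittaker functions, and Young symmetrizers of \cite[\S6]{BHLS2}. At a ramified place, the same two facts give a test vector by cutting a compact set into pieces.

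At an unramified place, one must know that the spherical vector of the minimal representation has a nonzero primitive Fourier coefficient. In \cite[Lemma 4.2]{BHLS2} this is an induction in an explicit model, that of \cite{KP04} in the split case. We deduce it from the transitivity of $\SL_2(\Z_p)$ on the primitive vectors of $\Z_p^2$, and need no model. We also need no case division according to $E_p$.

\subsection*{Outline}
Section \ref{s:unitary} treats torus periods. Section \ref{s:formula} states what we use about $\mathsf G_2$ and $\mathsf E_6$, and reduces the theorem to three local statements. These are proved in \S\ref{s:unr}, \S\ref{s:ram}, and \S\ref{s:arch}.

\subsection*{Notation}
We fix a totally real field $F$ with adeles $\A$, and a totally imaginary quadratic extension $K/F$ with character $\eta$. At a finite place $v$ we write $\O_v$ for the integers of $F_v$ and $\varpi$ for a uniformizer. From now on $k$ denotes $F$ or a completion of $F$. We put $[U]=U(F)\backslash U(\A)$, and likewise for other groups.

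Local Haar measures on tori give the maximal compact subgroup volume $1$. On the unitary group $U$ below, they give $U(\O_v)$ and $U(\RR)$ volume $1$. Adelic quotients of unipotent groups have volume $1$. Archimedean $L$-factors are taken to be $1$. Representations of real groups are spaces of smooth vectors, and functionals on them are continuous.

\section{Theta lifts for unitary groups}\label{s:unitary}
This section supplies the $L$-value. We set up the Weil representation in \S\ref{ss:weil} and recall the theory for $\mathrm U_1$ in \S\ref{ss:rankone}. Local and global torus periods are treated in \S\ref{ss:localperiods} and \S\ref{ss:globalperiods}.

\subsection{The Weil representation}\label{ss:weil}
Fix a unitary Hecke character $\chi$ of $K$ with $\chi|_{\A^\times}=\eta$ and $L(\frac12,\chi)\ne0$. At a real place, $\chi_v(z)=(z/|z|)^{\pm(2n_v-1)}$ for an integer $n_v\geq1$. Fix a nontrivial character $\psi$ of $F\backslash\A$ and an element $\delta\in K^\times$ of trace zero. For a character $\xi$ of the units of an \'etale $K_v$-algebra $L$, abbreviate
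\[
\varepsilon(\xi)=\varepsilon\big(\tfrac12,\xi,\psi_v(\tr_{L/F_v}(\delta\,\cdot))\big).
\]

Fix signs $\epsilon_v$ with product $\varepsilon(\frac12,\chi^3)$, equal to $-1$ at the real places and to $1$ if $v$ splits in $K$ or $\chi_v^2=1$. Let $S$ be any finite set of places, containing the real ones, outside of which $K/F$ and $\chi$ are unramified and $\psi_v$ has conductor $\O_v$. Then $\epsilon_v=1$ for $v\notin S$. By class field theory there is $e\in F^\times$ with
\begin{equation}\label{eq:e}
\epsilon_v=\eta_v(-e)\,\varepsilon(\chi_v^3)\qquad\text{for all }v.
\end{equation}

Let $V=K^3$ carry the standard Hermitian form $H$. Write $U$ for its unitary group, $G'$ for the adjoint group of $U$, and $J$ for the space of Hermitian $3\times3$ matrices. The map $U\to G'$ is surjective on rational, local, and adelic points, because a similitude $g$ with multiplier $s$ has the unitary multiple $(s/\det g)g$.

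The symplectic form $\tr_{K/F}(\delta eH)$, the character $\psi$, and the splitting character $\chi$ determine a Weil representation $\omega=\bigotimes'\omega_v$ of $U(\A)$ on $\mathcal S(\A^3)$ \cite{Kud94}. We factor its $L^2$ inner product, taken for the Tamagawa measure, into local inner products. For $\phi\in\omega$, let $\vartheta_\phi$ be the theta function on $[U]$ and $f_\phi$ its average over the center. The $f_\phi$ form an automorphic representation $\sigma\cong\bigotimes'\sigma_v$ of $G'$, where $\sigma_v$ is the space of coinvariants of $\omega_v$ under the center. Each $\sigma_v$ is nonzero and irreducible \cite[\S3]{BHLS1}.

\subsection{The seesaw and the group $\mathrm U_1$}\label{ss:rankone}
For an \'etale $k$-algebra $E$, put $L=E\otimes_FK$. Let $\chi_L$ and $\eta_E$ be the composites of $\chi$ and $\eta$ with the norm maps, and let $L^1$ be the kernel of $\Nm_{L/E}$, viewed as a torus over $k$. For $\lambda\in E^\times$, let $\omega_{E,\lambda}$ be the Weil representation of $L^1$ attached to the form $\tr_{L/E}(\delta e\lambda x\bar y)$ and the characters $\psi\circ\tr_{E/k}$ and $\chi_L$. When $k=F_v$, set
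\[
Z_v(\phi)=\frac{L(1,\eta_E)}{L(\frac12,\chi_L)}\int_{L^1}\langle t\phi,\phi\rangle\,dt\qquad(\phi\in\omega_{E,\lambda}).
\]
We quote the epsilon dichotomy and the Rallis inner product formula for $\mathrm U_1$, with Weil representations normalized as in \cite{BHLS1}.

\begin{theorem}\label{thm:U1}\hfill
\begin{enumerate}
\item \textup{(\cite{Rog92,HKS96}; see also \cite[\S3]{BFG})} Let $E=\prod_wE_w$ be a product of finite extensions of $F_v$. Then $\Hom_{L^1}(\omega_{E,\lambda},\C)$ is a line if $\eta_{E_w}(e\lambda)=\varepsilon(\chi_{L_w})$ for all $w$, and is zero otherwise.
\item \textup{(\cite[\S2]{Yan97})} Let $E$ be a product of $\ell$ totally real extensions of $F$. For $\phi=\otimes\phi_v$ in $\omega_{E,\lambda}$, almost all $Z_v(\phi_v)$ equal $1$, and
\[
\Big|\int_{[L^1]}\vartheta_\phi(t)\,dt\Big|^2=\frac{\vol([L^1])}{2^\ell}\,\frac{L(\frac12,\chi_L)}{L(1,\eta_E)}\prod_vZ_v(\phi_v).
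\]
\end{enumerate}
\end{theorem}

In part (1), we have $Z_v=|\beta|^2$ for a generator $\beta$ of the $\Hom$ space. Indeed, the local $L$-factors are positive, and we may take $E$ to be a field. If $L$ is a field, the integral is the squared norm of the projection onto the invariants. If $L=E\times E$ and $\chi_L=(\mu,\mu^{-1})$, then $L^1\cong E^\times$ acts on $\mathcal S(E)$ by
\begin{equation}\label{eq:split}
(t\phi)(x)=\mu(t)|t|^{1/2}\phi(tx),
\end{equation}
and the integral is a positive multiple of $\big|\int\phi(x)\mu(x)|x|^{1/2}d^\times x\big|^2$.

Now let $E$ be cubic. An \emph{embedding} is an injective $k$-algebra homomorphism $\iota:E\to\mathrm M_3(K\otimes_Fk)$ with image in $J(k)$. It makes $V_k$ a free $L$-module of rank one. In terms of a generator, $H$ becomes $\tr_{L/K\otimes k}(\lambda x\bar y)$ for some $\lambda\in E^\times$; call this Hermitian space $L_\lambda$. Thus the $U(k)$-orbits of embeddings correspond to the classes $\lambda\in E^\times/\Nm L^\times$ with $L_\lambda\cong V_k$.

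The stabilizer $T_\iota$ of $\iota$ in $U$ is $L^1$. The seesaw identity says that the restriction of the Weil representation to $T_\iota$ is $\omega_{E,\lambda}$, compatibly with inner products and theta functions \cite{Kud84}, \cite[\S\S3--4]{BFG}.

\subsection{Local torus periods}\label{ss:localperiods}
Let $E$ be an \'etale cubic $F_v$-algebra of discriminant $\Delta$. Put\footnote{This is the sign characterized by \cite[Proposition 2.3]{BHLS2}. In \cite[Definition 2.2]{BHLS2}, the class $\lambda_0$ should be read as the tuple of root numbers from which it is built. The norm of $\lambda_0$ itself is the class of $\Delta$, so the expression as printed does not depend on $E$.}
\begin{equation}\label{eq:sign}
\epsilon_v(E)=\eta_v(-\Delta)\,\varepsilon(\chi_v^3)\,\varepsilon(\chi_L).
\end{equation}
Call an embedding $\iota$ \emph{distinguished} if $\Hom_{T_\iota}(\omega_v,\C)\neq0$.

\begin{prop}\label{prop:local}
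Distinguished embeddings of $E$ exist if and only if $\epsilon_v(E)=\epsilon_v$. They then form a single $U(F_v)$-orbit.
\end{prop}
\begin{proof}
Exactly one class $\lambda_v^*$ satisfies the condition in Theorem \ref{thm:U1}(1), since both sides of that condition are $1$ at a split factor. We must decide when $L_{\lambda_v^*}\cong V_{F_v}$. At a finite place this is a question of determinants, and \eqref{eq:e} gives
\[
\eta_v(\det L_{\lambda_v^*})=\eta_v(\Delta\Nm_{E/F_v}\lambda_v^*)=\eta_v(\Delta e)\,\varepsilon(\chi_L)=\epsilon_v\,\epsilon_v(E).
\]

At a real place $\varepsilon(\chi_v^3)=\varepsilon(\chi_v)$, because both depend only on the sign of the exponent of $z/|z|$. Hence $\epsilon_v(\RR^3)=-1=\epsilon_v$ and $\epsilon_v(\RR\times\C)=1$. For $E=\RR^3$, equation \eqref{eq:e} gives $\lambda_v^*=1$, as required. The algebra $\RR\times\C$ has no embedding, because Hermitian matrices have real eigenvalues.
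\end{proof}

Set $c_v(E)=(2\pi)^{-3}$ for real $v$. For finite $v$, set $c_v(E)=\prod_wd_w^{1/2}/e_w$, where $d_w$ is the absolute norm of the discriminant of $L_w/E_w$ and $e_w$ is its ramification index. Thus $c_v(E)=1$ for $v\notin S$.

\begin{definition}\label{def:beta}
For distinguished $\iota$, let $\beta_\iota$ be a $T_\iota$-invariant functional on $\omega_v$ with $|\beta_\iota|^2=c_v(E)Z_v$.
\end{definition}
Since $T_\iota$ contains the center of $U$, we may regard $\beta_\iota$ as a nonzero functional on $\sigma_v$. Up to a phase, it depends only on the subgroup $T_\iota$ and the isomorphism class of $E$.

\subsection{Global torus periods}\label{ss:globalperiods}
Let $E$ be an \'etale cubic $F$-algebra with absolute discriminant $D_E$. For an embedding $\iota$ and $f\in\sigma$, put $\mathcal P_\iota(f)=\int_{[T_\iota]}f(t)\,dt$. This vanishes unless $\iota$ is distinguished at every place.

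\begin{prop}\label{prop:global}\hfill
\begin{enumerate}
\item The everywhere distinguished embeddings form at most one $U(F)$-orbit. They exist if $\epsilon_v(E_v)=\epsilon_v$ for all $v$ and $L(\frac12,\chi_L)\ne0$.
\item For such an embedding, $\mathcal P_\iota=\kappa\bigotimes_v\beta_{\iota,v}$ with $|\kappa|^2=D_E^{1/2}L(\frac12,\chi_L)$.
\item We have $L(\frac12,\chi)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By the Hasse norm theorem, a class $\lambda\in E^\times/\Nm L^\times$ is determined by its localizations, which must be the $\lambda_v^*$. Under the stated hypotheses $E$ is totally real, and the functional equation gives $\prod_w\varepsilon(\chi_{L_w})=1$ over the places of each field factor of $E$. So the $\lambda_v^*$ come from a global $\lambda$. Proposition \ref{prop:local} and the Hasse principle for Hermitian forms show that $L_\lambda\cong V$.

(2) The factorization follows from local multiplicity one, the phases being chosen so that almost all factors are $1$ on a given vector. The class number formula for $L^1$ \cite{Ono63} reads
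\[
\vol([L^1])=2^\ell L(1,\eta_E)\,D_E^{1/2}\prod_vc_v(E_v).
\]
Since $\mathcal P_\iota(f_\phi)=\int_{[T_\iota]}\vartheta_\phi$, Theorem \ref{thm:U1}(2) gives the value of $|\kappa|^2$.

(3) As in (1), there is $\lambda\in F^\times$ satisfying the condition of Theorem \ref{thm:U1}(1) for $E=F$ at every place. Apply Theorem \ref{thm:U1}(2) to a vector with all $Z_v(\phi_v)>0$.
\end{proof}

\section{The formula for Fourier coefficients}\label{s:formula}
In this section we prove the main theorem, granting the local Proposition \ref{prop:three}. The background on $\mathsf G_2$, $\mathsf E_6$, and the minimal representation is in \S\S\ref{ss:G2}--\ref{ss:min}. We introduce the local integrals in \S\ref{ss:int} and unfold in \S\ref{ss:main}.

\subsection{The group $\mathsf G_2$}\label{ss:G2}
Let $G$ be split of type $\mathsf G_2$ over $F$, with Heisenberg parabolic $MN$. The group $M\cong\GL_2$ acts on the center $Z$ of $N$ by $\nu=\det$. Let $\X$ be the dual of $N/Z$, with the contragredient action of $M$, and write $\psi_\cE=\psi(\langle\cE,-\rangle)$ for $\cE\in\X$. We identify $\cE$ with a binary cubic form $(a,b,c,d)$. Its discriminant $q$ satisfies
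\begin{equation}\label{eq:q}
q(m\cE)=\nu(m)^{-2}q(\cE).
\end{equation}

For a ring $R$ and $\cE\in\X(R)=R^4$, let $R[\cE]$ be the cubic $R$-algebra with basis $1,X,Y$ and multiplication
\begin{equation}\label{eq:table}
X^2=bX+aY-ac,\qquad Y^2=cY+dX-bd,\qquad XY=ad.
\end{equation}
It has discriminant $q(\cE)$. For $R=k$ or $\O_v$, the $M(R)$-orbits correspond to the isomorphism classes of cubic algebras, and stabilizers to automorphism groups \cite[Proposition 3.1]{GGS02}. Call $\cE\in\X(\O_v)$ \emph{maximal} if $q(\cE)\ne0$ and $\O_v[\cE]$ is the maximal order of $F_v[\cE]$.

Let $v$ be real, with $\psi_v(x)=\exp(-irx)$. For $n\geq1$, let $\pi_n$ be the quaternionic representation of $G(\RR)$ with minimal $K$-type $\mathrm{Sym}^{2n}\boxtimes1$ \cite{GW96}, and let $u_n$ be a highest weight vector of that $K$-type. Suppose $q(\cE)>0$. By \cite[Theorem 1.2.1]{Pol20}, the space $\Hom_{N(\RR)}(\pi_n,\psi_\cE)$ is spanned by a functional $\cW_\cE$ with\footnote{Pollack's theorem supplies the uniqueness and the formula, here and in (M1) and (M3) below. For the representations we use, the existence of a nonzero continuous functional also follows from the nonvanishing arguments in Lemmas \ref{lem:euler} and \ref{lem:archnonzero}.}
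\[
\cW_\cE(mu_n)=\nu(m)^n|\nu(m)|\,B_n(m^{-1}\cE)\qquad(m\in M(\RR)).
\]
Here $B_n(a,b,c,d)=\frac1{(2n)!}(z/|z|)^nK_n(|z|)$, where $z=r(b-d+i(a-c))$ and $K_n$ is the Bessel function. We only need to know that $B_n$ does not vanish. Evaluating at $u_n$ shows that
\begin{equation}\label{eq:W}
\cW_{m\cE}\circ m=\nu(m)^n|\nu(m)|\,\cW_\cE.
\end{equation}

\subsection{The group $\mathsf E_6$ and its minimal orbit}\label{ss:E6}
We take the following description from \cite[\S\S6, 8]{GS22}; see also \cite[\S2]{BHLS1}. The quasi-split adjoint group $\wt G$ of type $\mathsf E_6$ attached to $K$ contains $G\times G'$. Its Heisenberg parabolic $\wt M\wt N$ contains $MN$, and $\wt N$ has center $Z$. So $\nu$ extends to $\wt M$, and its kernel $\wt M^1$ contains $G'$.

The dual of $\wt N/Z$ is $\wt\X=F\oplus J\oplus J\oplus F$, on which $G'$ acts by conjugating matrices. Each $\cX\in\wt\X$ gives a character $\psi_\cX$ of $\wt N$, whose restriction to $N$ is $\psi_{p(\cX)}$ for
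\[
p(a,x,y,d)=(a,\tr x,\tr y,d).
\]
The map $p$ is $M$-equivariant and $G'$-invariant. For $v\notin S$, the Hermitian matrices with integral entries define a self-dual lattice $\wt\X(\O_v)$, and a hyperspecial subgroup $\wt G(\O_v)$ containing $G(\O_v)$ and $G'(\O_v)$. An element of a lattice is \emph{primitive} if it is nonzero modulo $\varpi$.

The orbit $\O_{\min}$ of $(1,0,0,0)$ under $\wt M$ is a form of the punctured cone over the Grassmannian $\mathrm{Gr}(3,6)$. It consists of the nonzero solutions of the Pl\"ucker equations
\begin{equation}\label{eq:plucker}
x^\#=ay,\qquad y^\#=dx,\qquad xy=yx=ad,
\end{equation}
where $\#$ is the adjugate (compare \cite[Proposition 8.1]{GS22}). Its projectivization is a flag variety of $\wt M^1$, and a cocharacter of $\wt M^1$ scales $(1,0,0,0)$ with weight one. Hence $\wt M^1(k)$ is transitive on $\O_{\min}(k)$. For $v\notin S$, the Iwasawa decomposition then shows that $\wt M^1(\O_v)$ is transitive on the primitive points of $\O_{\min}(F_v)$.

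\begin{lemma}\label{lem:fiber}
Let $\cE=(a,b,c,d)\in\X(k)$ with $q(\cE)\neq0$. The map $\iota\mapsto\cX_\iota=(a,\iota X,\iota Y,d)$ is a $U(k)$-equivariant bijection from the embeddings of $k[\cE]$ onto $\O_{\min}(k)\cap p^{-1}(\cE)$.
\end{lemma}
\begin{proof}
Every $3\times3$ matrix satisfies $x^\#=x^2-\tr(x)x+\tr(x^\#)$. In the regular representation of \eqref{eq:table}, the elements $X,Y,X^\#,Y^\#$ have traces $b,c,ac,bd$, so $X^\#=aY$ and $Y^\#=dX$. An embedding makes $V_k$ the regular representation of $L$. Hence $\cX_\iota$ lies in the fiber.

Conversely, for a point of the fiber, the same identity turns \eqref{eq:plucker} into \eqref{eq:table}. The resulting homomorphism preserves traces. It is injective because the trace form of $k[\cE]$ is nondegenerate.
\end{proof}

We will use one more subgroup. The long roots of $G$ generate a copy of $\SL_3$. Let $A\subset N$ consist of its elements $n(s,t)=1+se_{13}+te_{23}$, so that $Z=\{n(s,0)\}$. The upper left $\SL_2$ acts on $A$ through the standard representation. Put $\gamma_0(n(s,t))=\psi(t)$. If $\psi_\cX$ restricts to $\gamma_0$ on $A$, then one of the scalar coordinates of $\cX$ is $\pm1$.

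\subsection{The minimal representation}\label{ss:min}
Let $\Omega_v$ be the minimal representation of $\wt G(F_v)$ \cite{GS05}. It is irreducible, unitarizable, and infinite-dimensional, and for $v\notin S$ it has a spherical vector $\varphi_v^\circ$. We use the following known properties.
\begin{itemize}
\item[(M1)] For $\cX\in\O_{\min}(F_v)$, the space $\Hom_{\wt N(F_v)}(\Omega_v,\psi_\cX)$ is a line. One can choose generators $\alpha_\cX$ with $\alpha_{m\cX}\circ m=\alpha_\cX$ for $m\in\wt M^1(F_v)$. We write $\wh\varphi(\cX)=\alpha_\cX(\varphi)$.
\item[(M2)] If $v$ is finite, this $\Hom$ space vanishes for all other nonzero $\cX$, and every function in $C_c^\infty(\O_{\min}(F_v))$ has the form $\wh\varphi$.
\item[(M3)] If $v$ is real, then $\alpha_{m\cX}\circ m=\nu(m)|\nu(m)|\,\alpha_\cX$ for all $m\in\wt M(\RR)$.
\item[(M4)] If $v$ is real, the $\sigma_v$-isotypic part of $\Omega_v$ under the compact group $G'(\RR)$ is $\pi_{n_v}\boxtimes\sigma_v$.
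\end{itemize}
At finite places, see \cite[Propositions 11.5 and 11.7]{GS05} and \cite[Theorem 6.1]{MS97}. At real places $\Omega_v$ is quaternionic of weight $1$, so (M1) and (M3) come from \cite[Theorem 1.2.1]{Pol20} in the same way as \eqref{eq:W}. Property (M4) is \cite[Theorem 5.2]{HPS96}, since $\sigma_v$ or its dual has highest weight $(n_v-1)(1,1,-2)$.

By (M4), every $G'(\RR)$-invariant functional on $\Omega_v\otimes\overline{\sigma_v}$ factors through the contraction $\theta_v:\Omega_v\otimes\overline{\sigma_v}\to\pi_{n_v}$. Moreover, $\theta_v(-,f_v)$ is surjective for every $f_v\neq0$.

\subsection{Local integrals}\label{ss:int}
Fix a nonzero vector $f_v\in\sigma_v$ at each place. For $v\in S$ it is arbitrary. For $v\notin S$ it is the image of the spherical vector of Lemma \ref{lem:weil}.

Call $\cE\in\X(F_v)$ \emph{admissible} if $q(\cE)\neq0$ and $\epsilon_v(F_v[\cE])=\epsilon_v$. At a real place this means $q(\cE)>0$. For admissible $\cE$, choose a distinguished embedding $\iota$ of $F_v[\cE]$ and put
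\[
\cI_v(\cE,\Phi)=\int_{T_\iota(F_v)\backslash U(F_v)}\Phi(h^{-1}\cX_\iota)\,\overline{\beta_\iota(hf_v)}\,dh.
\]
The fiber of $\O_{\min}$ over $\cE$ is a homogeneous variety under $U$, so $h\mapsto h^{-1}\cX_\iota$ embeds the domain of integration as a closed subset of $\O_{\min}(F_v)$. Thus $\cI_v(\cE,-)$ is a measure, supported on that fiber. By Proposition \ref{prop:local}, other choices of $\iota$ and $\beta_\iota$ only change it by a phase.

\begin{lemma}\label{lem:key}
The measure $\cI_v(\cE,-)$ is nonzero. For $m\in M(F_v)$ we have
\[
|\cI_v(m\cE,\Phi\circ m^{-1})|=|\cI_v(\cE,\Phi)|.
\]
\end{lemma}
\begin{proof}
The density $h\mapsto\overline{\beta_\iota(hf_v)}$ is continuous, and it is nonzero because $\sigma_v$ is irreducible. Since $m$ commutes with $U$, the point $m\cX_\iota$ over $m\cE$ has the same stabilizer $T_\iota$ as $\cX_\iota$. Also $F_v[m\cE]\cong F_v[\cE]$. So $m\cX_\iota$ comes from a distinguished embedding, for which Definition \ref{def:beta} allows the same functional $\beta_\iota$. With these choices the two integrands are equal.
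\end{proof}

\begin{prop}\label{prop:three}\hfill
\begin{enumerate}
\item Let $v\notin S$. The $\alpha_\cX$ can be scaled so that $\wh{\varphi_v^\circ}$ is $1$ at primitive points and $0$ outside $\wt\X(\O_v)$. Every maximal $\cE$ is admissible, and $|\cI_v(\cE,\wh{\varphi_v^\circ})|=1$. If $\cX_\iota$ is integral, the integrand is, up to a phase, the indicator function of $T_\iota(F_v)U(\O_v)$.
\item Let $v\in S$ be finite. There is $\varphi_v\in\Omega_v$ such that $\wh{\varphi_v}$ vanishes outside $p^{-1}(\X(\O_v))$ and $|\cI_v(\cE,\wh{\varphi_v})|=1$ for all admissible maximal $\cE$.
\item Let $v$ be real, and let $\theta_v(\varphi_v,f_v)=u_{n_v}$. There is $C_v>0$ such that, for all admissible $\cE$,
\[
|\cI_v(\cE,\wh{\varphi_v})|=C_v\,q(\cE)^{(n_v-1)/2}\,|B_{n_v}(\cE)|.
\]
\end{enumerate}
\end{prop}
The three parts are proved in \S\ref{s:unr}, \S\ref{s:ram}, and \S\ref{s:arch}. We scale the $\alpha_\cX$ as in part (1).

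\subsection{Global Fourier coefficients}\label{ss:main}
The representation $\Omega=\bigotimes'\Omega_v$ has an automorphic realization $\varphi\mapsto\Theta_\varphi$ on $[\wt G]$ \cite[\S14.3]{GS22}. Put $\Theta_\cX(\varphi)=\int_{[\wt N]}\Theta_\varphi(n)\overline{\psi_\cX(n)}\,dn$. By (M2), this vanishes for nonzero $\cX\notin\O_{\min}(F)$.

\begin{lemma}\label{lem:euler}
The realization can be scaled so that $\Theta_\cX(\varphi)=\prod_v\wh{\varphi_v}(\cX)$ for all $\cX\in\O_{\min}(F)$ and $\varphi=\otimes\varphi_v$.
\end{lemma}
\begin{proof}
By (M1), we have $\Theta_\cX=C_\cX\bigotimes_v\alpha_\cX$ for some constant $C_\cX$. For $m\in\wt M^1(F)$, automorphy gives $\Theta_{m\cX}\circ m=\Theta_\cX$. So $C_\cX$ is independent of $\cX$.

Suppose that every $\Theta_\cX$ with $\cX\neq0$ vanishes. Then so does the $\gamma_0$-coefficient along $[A]$ of every $\Theta_\varphi$. Conjugating by $\SL_2(F)$, so do all the nonconstant coefficients along $[A]$. The nonzero functional $\varphi\mapsto\Theta_\varphi(1)$ is therefore invariant under $A(\A)$ and its $\wt G(F)$-conjugates. At a real place the Lie algebras of these conjugates span that of $\wt G$. This is impossible, since $\Omega_v$ is irreducible and nontrivial.
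\end{proof}

For $\varphi\in\Omega$ and $f\in\sigma$, the exceptional theta lift is
\[
\cF(g)=\theta(\varphi,f)(g)=\int_{[U]}\Theta_\varphi(gh)\overline{f(h)}\,dh.
\]
These functions span $\pi^\epsilon$. When $K/F$ is unramified above $2$, \cite[Theorem B]{BHLS1} identifies $\pi^\epsilon$ with a cuspidal member of an Arthur packet; our argument does not use this.

Suppose that $\varphi$ and $f$ are pure tensors with $\theta_v(\varphi_v,f_v)=u_{n_v}$ at the real places. By (M4), $\cF$ is quaternionic of weight $(n_v)$. Its Fourier coefficients are defined by
\[
\cF_\cE\coloneqq\int_{[N]}\cF(n)\overline{\psi_\cE(n)}\,dn=a_\cE(\cF)\prod_{v\mid\infty}B_{n_v}(\cE_v)
\]
when $\cE\ne0$ has only real roots at every real place. For the other nonzero $\cE$ there is no Whittaker function \cite[Theorem 1.2.1]{Pol20}, and $a_\cE(\cF)=0$.

\begin{theorem}\label{thm:main}
There are such $\varphi$ and $f$, spherical outside $S$, for which $\cF=\theta(\varphi,f)$ has the following properties.
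\begin{itemize}
\item If $\cE\notin\X(\O_F)$, then $a_\cE(\cF)=0$.
\item If $\cE\in\X(\O_F)$ and $\O_F[\cE]$ is the maximal order of an \'etale cubic algebra $E$, then $a_\cE(\cF)=0$ unless $\epsilon_v(E_v)=\epsilon_v$ for all $v\in S$. In that case
\[
|a_\cE(\cF)|^2=L(\tfrac12,\Ind_K^F\chi\otimes V_E)\prod_{v\mid\infty}q(\cE_v)^{n_v-1/2}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Take $f=\otimes f_v$, and take $\varphi=\otimes\varphi_v$ from Proposition \ref{prop:three}, with $\varphi_v=\varphi_v^\circ$ for $v\notin S$. Write $\wh\varphi=\prod_v\wh{\varphi_v}$. For $\cE\neq0$, Fourier expansion along $\wt N/Z$ and Lemma \ref{lem:euler} give
\[
\cF_\cE=\int_{[U]}\ \sum_{\cX\in\O_{\min}(F),\ p(\cX)=\cE}\wh\varphi(h^{-1}\cX)\,\overline{f(h)}\,dh.
\]
This converges absolutely, because $\Theta_\varphi$ is smooth and $[U]$ is compact. If $\cE$ is not integral at some finite place, every term vanishes by Proposition \ref{prop:three}(1) and (2). This proves the first assertion.

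Now let $\O_F[\cE]$ be the maximal order of $E$. By Lemma \ref{lem:fiber} the sum runs over the embeddings of $E$. Collecting them into $U(F)$-orbits gives
\[
\cF_\cE=\sum_{[\iota]}\int_{T_\iota(\A)\backslash U(\A)}\wh\varphi(h^{-1}\cX_\iota)\,\overline{\mathcal P_\iota(hf)}\,dh.
\]
Only an everywhere distinguished orbit can contribute. If $\epsilon_v(E_v)\ne\epsilon_v$ for some $v$, there is none, by Proposition \ref{prop:local}.

Suppose that the signs agree on $S$. They then agree everywhere, by Proposition \ref{prop:three}(1). We claim that
\[
|\cF_\cE|^2=D_E^{1/2}\,L(\tfrac12,\chi_L)\prod_v|\cI_v(\cE,\wh{\varphi_v})|^2.
\]
If an everywhere distinguished orbit exists, it is unique, and the claim follows from Proposition \ref{prop:global}(2). If none exists, both sides vanish by Proposition \ref{prop:global}(1).

We have $D_E=D_F^3\prod_{v\mid\infty}q(\cE_v)$ and $L(s,\chi_L)=L(s,\chi)L(s,\Ind_K^F\chi\otimes V_E)$. Inserting Proposition \ref{prop:three} therefore gives the stated formula, multiplied by
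\[
D_F^{3/2}\,L(\tfrac12,\chi)\prod_{v\mid\infty}C_v^2.
\]
This constant is independent of $\cE$, and it is positive by Proposition \ref{prop:global}(3). Rescaling $\varphi$ at one finite place removes it.
\end{proof}

\section{Unramified local integrals}\label{s:unr}
In this section $v\notin S$, and we prove Proposition \ref{prop:three}(1). We study the spherical vectors of $\Omega_v$ and $\omega_v$ in \S\ref{ss:sphE6} and \S\ref{ss:sphU}, and combine them in \S\ref{ss:unrint}.

\subsection{The spherical vector for $\wt G$}\label{ss:sphE6}
\begin{lemma}\label{lem:spherical}
The function $\wh{\varphi_v^\circ}$ vanishes outside $\wt\X(\O_v)$ and is a nonzero constant on the primitive points of $\O_{\min}(F_v)$.
\end{lemma}
\begin{proof}
Invariance under $\wt N(\O_v)$ gives the support, and invariance under $\wt M^1(\O_v)$ gives the constancy. It remains to find one primitive point with nonzero value. We use twice the standard fact that a nonzero vector in a smooth representation of $F_v^d$ survives in the twisted coinvariants for some character.

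Put $u=n(\varpi^{-1},0)$. The stabilizer of $\varphi_v^\circ$ is compact, because matrix coefficients decay \cite{HM79}. So it equals the maximal compact subgroup $\wt G(\O_v)$, and $u\varphi_v^\circ-\varphi_v^\circ\ne0$. Choose a character $\gamma$ of $A(F_v)$ such that this difference survives in $(\Omega_v)_{A,\gamma}$. Then $\varphi_v^\circ$ survives and $\gamma(u)\neq1$. Thus $\gamma$ is trivial on $\O_v^2$ but not on $\varpi^{-1}\O_v^2$. The group $\SL_2(\O_v)$ fixes $\varphi_v^\circ$ and permutes such characters transitively, so we may assume that $\gamma=\gamma_0$.

Now $(\Omega_v)_{A,\gamma_0}$ is a smooth representation of the vector group $(\wt N/Z)(F_v)$. Hence $\varphi_v^\circ$ survives in $(\Omega_v)_{\wt N,\psi_\cX}$ for some $\cX$ with $\psi_\cX|_A=\gamma_0$. By (M1) and (M2), we have $\cX\in\O_{\min}(F_v)$ and $\wh{\varphi_v^\circ}(\cX)\neq0$. This $\cX$ is integral and has a coordinate $\pm1$, so it is primitive.
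\end{proof}

\subsection{The spherical vector for $U$}\label{ss:sphU}
The next lemma is the usual unramified calculation for the Weil representation. We give a proof that includes residue characteristic $2$. Let $\Lambda=\O_{K_v}^3$, and call an embedding $\iota$ of $E$ \emph{integral} if $\iota(\O_E)$ preserves $\Lambda$. Then $\Lambda$ is a module over $\O_L=\O_E\otimes\O_{K_v}$.

\begin{lemma}\label{lem:weil}
There is a $U(\O_v)$-fixed unit vector $\phi^\circ\in\omega_v$ such that $Z_v(\phi^\circ)=1$ for every integral embedding of an \'etale cubic algebra.
\end{lemma}
\begin{proof}
If $v$ is inert, then $\varepsilon(\chi_v^3)=(-1)^{v(\delta)}$, so $v(\delta e)$ is even by \eqref{eq:e}. Whether $v$ is inert or split, we may therefore rescale $V$ by an element of $K_v^\times$ and assume that $\tau=\delta e$ is a unit. The Heisenberg operators on $\omega_v$ satisfy
\[
\rho(x)\rho(y)=\psi_v\big(\tfrac12\tr(\tau H(x,y))\big)\rho(x+y).
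\]
Choose $\zeta\in\O_{K_v}$ of trace $1$, and put $\rho'(x)=\psi_v\big(\frac12\tau(\zeta-\bar\zeta)H(x,x)\big)\rho(x)$. The cocycle of $\rho'$ is $\psi_v(\tr(\tau\bar\zeta H(x,y)))$, so $\rho'$ restricts to an action of $\Lambda$. Since $\Lambda$ is self-dual, its fixed vectors form a line. Let $\phi^\circ$ be a unit vector in it. For almost all $v$ we can and do take the indicator function of $\O_v^3$.

This construction applies to any unimodular Hermitian lattice, and it takes orthogonal sums to tensor products. Suppose that the lattice is the sum of two $H$-isotropic sublattices. Then $\rho'=\rho$ on both, so the line is spanned by the indicator function of a lattice in the corresponding Schr\"odinger model. As $\chi_v$ is unramified, the formulas for that model \cite{Kud94} show that the integral unitary group fixes it. The lattice $\Lambda\oplus\O_{K_v}$ is of this kind, so $U(\O_v)$ fixes $\phi^\circ$.

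For an integral embedding, the factors $E_w$ of $E$ give $\Lambda=\bigoplus\Lambda_w$ and $\phi^\circ=\otimes\phi_w$. Let $Q$ be the residue cardinality of $E_w$. If $L_w$ is a field, then $L_w^1\subset U(\O_v)$ fixes $\phi_w$, and both $L$-factors equal $(1+Q^{-1})^{-1}$. Otherwise the idempotents of $\O_{L_w}$ split $\Lambda_w$ into two isotropic copies of $\O_{E_w}$. Then $\phi_w$ is the normalized indicator function of $\O_{E_w}$ in the model \eqref{eq:split}, and
\[
\int_{L_w^1}\langle t\phi_w,\phi_w\rangle\,dt=\sum_{j\in\Z}\mu(\varpi_w)^jQ^{-|j|/2}=\frac{L(\frac12,\chi_{L_w})}{L(1,\eta_{E_w})}.\qedhere
\]
\end{proof}

\subsection{The unramified integral}\label{ss:unrint}
\begin{proof}[Proof of Proposition \ref{prop:three}(1)]
The first assertion is Lemma \ref{lem:spherical}. Let $\cE$ be maximal, let $E=F_v[\cE]$, and let $\lambda$ generate the inverse different of $E/F_v$. Then $\O_L$ is a unimodular lattice in $L_\lambda$. Since $K_v/F_v$ is unramified, it is isometric to $\Lambda$ \cite{Jac62}. So integral embeddings exist. Let $\iota$ be any one of them. By Lemma \ref{lem:weil}, it is distinguished and $|\beta_\iota(f_v)|=1$. In particular $f_v\neq0$, and $\cE$ is admissible by Proposition \ref{prop:local}.

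The form $\cE$ is primitive, for otherwise \eqref{eq:table} shows that $1,X/\varpi,Y/\varpi$ span a larger order. Hence every integral point above $\cE$ is primitive. So $\wh{\varphi_v^\circ}(h^{-1}\cX_\iota)$ is $1$ if $h\Lambda$ is $\O_L$-stable, and $0$ otherwise.

An $\O_L$-stable lattice has the form $y\Lambda$ with $y\in L^\times$. If it is unimodular, then $y\bar y\in\O_E^\times=\Nm\O_L^\times$, and we may take $y\in L^1$. Therefore $h\Lambda$ is $\O_L$-stable exactly when $h\in T_\iota(F_v)U(\O_v)$. On this set the integrand equals $\overline{\beta_\iota(f_v)}$. Its image in $T_\iota(F_v)\backslash U(F_v)$ has volume $1$, because $T_\iota(F_v)\cap U(\O_v)$ is the maximal compact subgroup of $T_\iota(F_v)$.
\end{proof}

\section{Ramified local integrals}\label{s:ram}
In this section $v\in S$ is finite. Lemma \ref{lem:key} gives a test function near each admissible $\cE$, and we patch these together.

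\begin{proof}[Proof of Proposition \ref{prop:three}(2)]
If $q(\cE)\ne0$, the orbit map $M(F_v)\to\X(F_v)$ is open, because the stabilizer is finite and both spaces have dimension $4$. There are finitely many \'etale cubic $F_v$-algebras. So the set $\mathcal U$ of admissible maximal forms is a finite union of $M(\O_v)$-orbits, and it is compact and open.

Given $\cE\in\mathcal U$, Lemma \ref{lem:key} provides $\Phi\in C_c^\infty(\O_{\min}(F_v))$ with $|\cI_v(\cE,\Phi)|=1$. An open subgroup of $M(F_v)$ fixes $\Phi$. By the same lemma, $|\cI_v(-,\Phi)|=1$ on a neighborhood of $\cE$. We can therefore partition $\mathcal U$ into finitely many compact open sets $\mathcal U_j$, with functions $\Phi_j$ such that $|\cI_v(-,\Phi_j)|=1$ on $\mathcal U_j$. By (M2) there is $\varphi_v$ with
\[
\wh{\varphi_v}=\sum_j(1_{\mathcal U_j}\circ p)\,\Phi_j.
\]
It has the required properties, since $\cI_v(\cE,-)$ is supported on $p^{-1}(\cE)$.
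\end{proof}

\section{Archimedean local integrals}\label{s:arch}
In this section $v$ is real. We show that the local integral is a nonzero multiple of Pollack's functional, and then find the size of the multiple by scaling.

\begin{lemma}\label{lem:archnonzero}
For each admissible $\cE$ there is $c(\cE)\in\C^\times$ such that
\[
\cI_v(\cE,\wh\varphi)=c(\cE)\,\cW_\cE(\theta_v(\varphi,f_v))\qquad\text{for all }\varphi\in\Omega_v.
\]
\end{lemma}
\begin{proof}
The left side is the integral of $\alpha_{\cX_\iota}(h\varphi)\overline{\beta_\iota(hf_v)}$ over the compact group $U(\RR)$. As $\varphi$ and $f_v$ vary, it defines a continuous $G'(\RR)$-invariant functional on $\Omega_v\otimes\overline{\sigma_v}$. By (M4), it factors through $\theta_v$. For $n\in\wt N(\RR)$ we have
\begin{equation}\label{eq:n}
\wh{n\varphi}(\cX)=\psi_\cX(n)\,\wh\varphi(\cX).
\end{equation}
So the resulting functional on $\pi_{n_v}$ is $(N(\RR),\psi_\cE)$-equivariant, and it is a multiple of $\cW_\cE$.

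Choose a point $\cX$ where the density of $\cI_v(\cE,-)$ is nonzero, and a vector $\varphi$ with $\wh\varphi(\cX)\neq0$. Multiplying $\cI_v(\cE,-)$ by the continuous function $\wh\varphi$ gives a nonzero compactly supported measure on the vector space $\wt\X(\RR)$. By \eqref{eq:n}, its Fourier transform is $n\mapsto\cI_v(\cE,\wh{n\varphi})$. This cannot vanish identically, so $c(\cE)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}(3)]
Let $m\in M(\RR)$, and replace $(\cE,\varphi)$ by $(m\cE,m\varphi)$ in Lemma \ref{lem:archnonzero}. By (M3) and Lemma \ref{lem:key}, the absolute value of the integral is multiplied by $|\nu(m)|^2$. By \eqref{eq:W}, that of $\cW_\cE(\theta_v(\varphi,f_v))$ is multiplied by $|\nu(m)|^{n_v+1}$. Hence
\[
|c(m\cE)|=|\nu(m)|^{1-n_v}\,|c(\cE)|.
\]
By \eqref{eq:q}, the positive function $|c(\cE)|\,q(\cE)^{-(n_v-1)/2}$ is then invariant under $M(\RR)$. The admissible forms are those with $\RR[\cE]\cong\RR^3$, and they form a single orbit. So this function is a constant $C_v>0$. Since $\cW_\cE(u_{n_v})=B_{n_v}(\cE)$, the proof is complete.
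\end{proof}

\end{document}
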